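\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Liftability and subgroups with few generators]{Liftability of automorphism groups of smooth hypersurfaces and subgroups with few generators}
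\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex hypersurface of dimension $n$ and degree $d$ with equation $F$. Gonz\'alez-Aguilera, Liendo and Montero proved that $\Aut(X)$ is $F$-liftable when $d$ and $N=n+2$ are coprime. We give a criterion that needs no condition on $\gcd(d,N)$: a subgroup of $\Aut(X)$ is $F$-liftable if and only if, for each prime $p$ dividing $\gcd(d,N)$, so are its $p$-subgroups with at most $2\lfloor\sqrt{m_p}\rfloor+1$ generators. Here $m_p=N/p+\dots+N/p^s$, increased by $4$ if $p=2$, and $p^s$ is the largest power of $p$ dividing $d$. In each degree this bound is optimal up to an additive constant. When $p$ is odd and $s=1$, we determine the optimal number of generators to within one in every dimension, and exactly outside a set of dimensions of density zero.
\end{abstract}

\maketitle

\section*{Introduction}

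Let $X\subset\PP^{n+1}$ be a smooth complex hypersurface of dimension $n\geq1$, defined by a form $F$ of degree $d\geq3$ in $N=n+2$ variables. We always assume $(n,d)\neq(1,3),(2,4)$, so that $\Aut(X)$ is a finite subgroup of $\PGL(N,\CC)$ \cite{MM64,Cha78}. Following Oguiso and Yu \cite{OY19}, a subgroup of $\Aut(X)$ is called \emph{liftable} if it is the isomorphic image of a subgroup of $\GL(N,\CC)$, and \emph{$F$-liftable} if that subgroup can be chosen to fix $F$.

Gonz\'alez-Aguilera, Liendo and Montero showed that $\Aut(X)$ is $F$-liftable for all $X$ of dimension $n$ and degree $d$ exactly when $\gcd(d,N)=1$ \cite[Theorem~3.5]{GLM}. For the other pairs $(n,d)$, one wants to know which subgroups detect the obstruction. Xie and Zheng reduced the problem to the Sylow $p$-subgroups with $p\mid\gcd(d,N)$ \cite{XZ26a}. They then asked how small the test subgroups can be. They proved that order at most $p^2$ is enough when $N=p$, and that order at most $p^3$ is enough for $\Aut(X)$ when $(N,d)=(2p,p)$ and $p$ is odd \cite{XZ26b}.

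Our main result, Theorem~\ref{main}, covers every dimension and degree. For a prime $p$ dividing $\gcd(d,N)$, let $q=p^s$ be the largest power of $p$ dividing $d$ and put
\[
\kappa=\frac1p+\frac1{p^2}+\dots+\frac1{p^s},\qquad
\eps=\begin{cases}0&\text{if $p$ is odd,}\\4&\text{if $p=2$,}\end{cases}\qquad
r_p=2\left\lfloor\sqrt{\kappa N+\eps}\right\rfloor+1 .
\]
The theorem states that \emph{a subgroup $G\subseteq\Aut(X)$ is $F$-liftable if and only if, for each such $p$, every $p$-subgroup of $G$ generated by at most $r_p$ elements is $F$-liftable}. The same holds for liftability.

Let $\rho_p(n,d)$ be the least integer that can replace $r_p$ in this statement. In Theorem~\ref{sharp} we prove the following.
\begin{enumerate}[$(i)$]
\item In all cases $\rho_p(n,d)\geq2\lfloor\sqrt{\kappa N}\rfloor-8q$. Thus $\rho_p(n,d)=2\sqrt{\kappa N}+O(q)$.
\item If $q=p$ is odd and $k=\lfloor\sqrt{N/p}\rfloor$, then $\rho_p(n,d)$ is $2k$ or $2k+1$. It is $2k$ unless $N/p$ is within $O(\log k)$ of $(k+1)^2$, and it is $2k+1$ when $N/p=(k+1)^2-1$.
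\end{enumerate}
We do not determine the exact value in the rest of this short range, nor the bounded error term in $(i)$. We count generators because the order of the test subgroups admits essentially no bound beyond the trivial one. This is Corollary~\ref{orders}, which settles the worst case of the question of Xie and Zheng asymptotically when $q>2$.

\subsection*{Outline of the article}
In Section~\ref{sec:width} we bound the central sections of $E^qE'$, where $E$ is a $p$-group fixing $F$. This is where $\kappa$ appears. In Section~\ref{sec:forms} we count the points lying in the radical of some member of an affine space of alternating forms. In Section~\ref{sec:main} we combine the two estimates to prove Theorem~\ref{main}. Section~\ref{sec:sharp} contains the examples showing that it is optimal.

\subsection*{Note on related work}
De Seguins Pazzis proved that, over a field that is large compared with the dimension, an affine space of alternating forms of rank at least $2k$ has codimension at least $k^2$ \cite{dSP23}. Section~\ref{sec:forms} is a quantitative version over $\FF_p$, in the spirit of his method of adapted vectors, and his extremal space underlies our examples. Square root bounds for products of commutators in a $p$-group, in terms of the order of the derived subgroup, go back to Gallagher \cite{Gal65}. Generators of linear $p$-groups were bounded in terms of the degree by Isaacs \cite{Isa72}. The sources of the other ideas we borrow are given where they are used.

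\section{Groups of prime power order fixing a smooth form}\label{sec:width}

In this section we restate liftability in terms of $p$-groups of matrices and prove Proposition~\ref{width}. Let $V=\CC^N$ and let $\pi\colon\GL(V)\to\PGL(V)$ be the projection. We start from the Sylow criterion.

\begin{theorem}[{\cite[Theorems~1.1 and~1.3]{XZ26a}}]\label{sylow}
A subgroup of $\Aut(X)$ is liftable (resp.\ $F$-liftable) if and only if its Sylow $p$-subgroups are so for all primes $p$ dividing $\gcd(d,N)$.
\end{theorem}

From now on $p$ divides $\gcd(d,N)$, and $q=p^s$, $\kappa$, $\eps$ are as in the introduction. We fix a primitive $p$-th root of unity $\zeta$ and put $z=\zeta\Id$. For a finite $p$-group $H$, we write $H'$, $\Phi(H)$ and $H^q$ for the derived subgroup, the Frattini subgroup and the subgroup generated by $q$-th powers.

\begin{lemma}\label{criterion}
Let $G\subseteq\Aut(X)$ be a $p$-group and let $E$ be the Sylow $p$-subgroup of the nilpotent group $\{g\in\pi^{-1}(G)\mid F\circ g=F\}$. Then $G$ is liftable if and only if $z\notin E'$, and $F$-liftable if and only if $z\notin E^qE'$.
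\end{lemma}

\begin{proof}
The group $E$ is a central extension of $G$ by $\mu_q$. The liftings of $G$ are the groups $\{\lambda(g)^{-1}g\mid g\in E\}$, where $\lambda\colon E\to\CC^\times$ is a character that is the identity on $\mu_q$. The $F$-liftings are those with $\lambda^q=1$. Such a character exists exactly when $\mu_q$ meets $E'$, respectively $E^qE'$, trivially.
\end{proof}

\begin{definition}
Let a $p$-group $P$ act on a finite $p$-group $M$. The \emph{width} $w_P(M)$ is the largest rank of an elementary abelian quotient $Y/Y_0$ of $P$-stable subgroups of $M$ on which $P$ acts trivially.
\end{definition}

The width is subadditive in $P$-equivariant extensions and does not increase on passing to a stable subgroup or quotient of $M$. It does not decrease on passing to a subgroup of $P$. We abbreviate ``elementary abelian'' to ``elementary''.

\begin{lemma}\label{pair}
A non-elementary finite $p$-group $P$ has a central element $g$ of order $p$ such that either $g=a^p$, or $g=[a,b]$ with $a^p=1$, for some $a,b\in P$. In the second case $b^p$ is central in $\langle a,b\rangle$, and any quotient of $\langle a,b\rangle$ in which $g\neq1$ and $b^p=1$ is non-abelian of order $p^3$.
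\end{lemma}

\begin{proof}
We may assume that the center $Z$ is elementary. Choose $a$ whose class in $P/Z$ is central of order $p$. If $a^p\neq1$, take $g=a^p$. Otherwise take any $g=[a,b]\neq1$. It is central, so $[a,b^p]=g^p=[a^p,b]=1$.
\end{proof}

We write $Y_P$ for the coinvariants of a $P$-module $Y$.

\begin{lemma}\label{lattice}
Let $L$ be a representation of a finite $p$-group $P$ over $\QQ_p$ with $L^P=0$, and let $L_0=L^{\Phi(P)}$. Every $P$-stable lattice $Y\subset L$ satisfies
\[\log_p|Y_P|\leq\frac{\dim L_0}{p-1}+\frac{\dim L-\dim L_0}{p}.\]
\end{lemma}

\begin{proof}
Coinvariants are right exact, so we may assume that $L$ is irreducible and faithful. If $\Phi(P)=1$, then $|P|=p$, $\dim L=p-1$ and $|Y_P|=p$. Otherwise we must show $\log_p|Y_P|\leq\dim L/p$.

If some $x^p$ is central and non-trivial, all eigenvalues of $x$ have order at least $p^2$. Then $\log_p|Y_P|\leq v_p(\det(x-1))\leq\dim L/(p(p-1))$. If not, we restrict to the group $\langle a,b\rangle$ of Lemma~\ref{pair} and decompose again, noting that $g$ fixes no non-zero vector. The constituents on which $b^p\neq1$ are covered by the previous case. This leaves the case where $P=\langle a,b\rangle$ has order $p^3$ and $a^p=b^p=1$. Then $L$ has dimension $p$ over $\QQ_p(\zeta)$, with $g$ acting as $\zeta$. If $P$ acted trivially on $Y/(\zeta-1)Y\cong\FF_p^p$, the commutator $g$ would act trivially on $Y/(\zeta-1)^2Y$, which is false. Hence $\log_p|Y_P|\leq p-1=\dim L/p$.
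\end{proof}

In the next two lemmas $q=p^s$ may be any power of $p$ with $s\geq1$.

\begin{lemma}\label{permutation}
Let $P$ be a transitive $p$-group of permutations of a set $\Omega$ with $\nu=p^k$ elements. Let $T=(\ZZ/q)[\Omega]$ and let $T_0$ be the submodule of vectors with sum zero. Put $\eta=0$ if $P$ is elementary and $\eta=p^{-2}$ otherwise. Then $w_P(T_0)\leq(\kappa-\eta)\nu$, and if $\nu\geq q$ the same bound holds for $T$.
\end{lemma}

\begin{proof}
Let $L$ be the quotient of $\QQ_p[\Omega]$ by the constant vectors. If $\Phi(P)\neq1$, then $\dim L_0\leq\nu/p-1$. So Lemma~\ref{lattice} gives
\begin{equation}\label{eq:lat}
\log_p|Y_P|\leq\frac{\nu-1}{p-1}-\eta\nu
\end{equation}
for all stable lattices in $L$. Since $T_0$ is a quotient of such a lattice, the claim for $T_0$ follows when $\nu\leq q$. It remains to treat $T$ for $k\geq s$.

Let $q\ZZ_p[\Omega]\subseteq Y_0\subseteq Y\subseteq\ZZ_p[\Omega]$ be submodules with trivial action on $Y/Y_0$. The sum of coordinates $\sigma\colon Y_P\to\ZZ_p$ has finite kernel, so $|Y_P/\ZZ_py|$ is proportional to $p^{v_p(\sigma(y))}$. We compare two choices of $y$. The first is $q$ times a basis vector, which lies in $Y_0$. The second is a generator of $Y^P$, whose sum is divisible by $\nu$. This yields
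\begin{equation}\label{eq:shift}
\log_p|Y/Y_0|\leq\log_p|(Y/Y^P)_P|+s-k.
\end{equation}
For $k=s$ and $k=s+1$ we have $(\nu-1)/(p-1)+s-k=\kappa\nu$, so \eqref{eq:lat} and \eqref{eq:shift} prove the claim. Let $k\geq s+2$. If $P$ is elementary, it acts regularly, and we restrict to a subgroup of order $q$. So assume that $P$ is not elementary.

Suppose first that $s\geq2$, and let $S$ be a point stabilizer. If $S\Phi(P)$ has index $p$, then $\dim L_0=p-1$, and Lemma~\ref{lattice} and \eqref{eq:shift} give $w_P(T)\leq\nu/p\leq(\kappa-\eta)\nu$. Otherwise $S$ lies in two distinct maximal subgroups. We claim that some maximal subgroup $M\supseteq S$ is not elementary. If not, $S$ is central, hence trivial, and all maximal subgroups are elementary. Then $P$ has exponent $p$, class two and two generators, so $|P|=p^3$, contradicting $k\geq4$. The $p$ orbits of $M$ are permuted transitively by $P$, so $M$ induces a non-elementary group on each. We conclude by induction on $k$.

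Suppose now that $s=1$. If some $x^p$ is central and non-trivial, then $x$ has at most $\nu/p^2$ cycles. Each spans a uniserial $\langle x\rangle$-module, so $w_P(T)\leq\nu/p^2\leq(\kappa-\eta)\nu$. Otherwise we restrict to the group $\langle a,b\rangle$ of Lemma~\ref{pair} and treat its orbits separately. The only new case is that of a non-abelian group $H=\langle a,b\rangle$ of order $p^3$ acting regularly. Its module is filtered by $p$ copies of $\FF_p[H/\langle a\rangle]$, on which $H$ acts faithfully, and the case $k=2$ applies.
\end{proof}

\begin{lemma}\label{monomial}
Every $p$-subgroup $E$ of $\mu_q\wr S_\nu$ satisfies $w_E(E^qE')\leq\kappa\nu$.
\end{lemma}

\begin{proof}
We use induction on $\nu$, for all $q$ at once. We may assume that $\nu>1$ and that the image $P$ of $E$ in $S_\nu$ is transitive. Then $E^qE'$ is an extension of a subgroup of $\Phi(P)$ by a submodule of $T_0$. As $P$ centralizes a fixed point free element of order $p$, it embeds in $\mu_p\wr S_{\nu/p}$. Hence $w_P(\Phi(P))\leq\eta\nu$ by induction, and Lemma~\ref{permutation} finishes the proof.
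\end{proof}

The case $d\equiv2\pmod4$ requires a variant.

\begin{lemma}\label{semidihedral}
Let $t\geq3$ and let $c\in\ZZ/2^t$ satisfy $c^2=1$ and $c\equiv3\pmod4$. Let $P$ be a $2$-group of monomial matrices with non-zero entries in $\{1,c\}$, acting on $T=(\ZZ/2^t)^k$. Then $w_P(T)+w_P(\Phi(P))\leq k$.
\end{lemma}

\begin{proof}
We begin with two facts on a free $\ZZ/2^t$-module $M$ of rank $m$ acted on by a $2$-group.

(a) \emph{If some $x^2$ acts as a scalar $c'\equiv3\pmod4$, the width is at most $m/2$.} Indeed, $M$ is then a sum of $m/2$ cyclic modules over the discrete valuation ring $\ZZ_2[\sqrt{c'}]$.

(b) \emph{If the group is monomial and transitive on coordinates, and its reduction modulo $4$ is not elementary, the width is at most $3m/4$.} Apply Lemma~\ref{pair} to the reduction. In its second case $(ab)^2=gb^2$, and we restrict to the orbits of $\langle a,b\rangle$. So we may assume that some $x^2$ is central and non-trivial modulo $4$. If $x^2\equiv-1$, then (a) applies to each cycle of $x$. Otherwise all cycles of $x$ have length at least $4$. Under a suitable power $y$ of $x$, the span of a cycle is then a sum of quotients of modules $\ZZ_2[y]/(y^4-c')$ with $c'$ a unit. Each has width at most $3$. Indeed, $y$ has eigenvalues $\alpha$ and $\sqrt{-1}\,\alpha$, which are not congruent modulo $2$, so it is not the identity modulo $2$ on any sublattice of finite index.

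We may assume that $P$ is transitive. Let $D$ be its diagonal subgroup and $\tau=c\Id$. By Lemma~\ref{monomial} and its proof, $w_P(\Phi(P))\leq k/2$ and $w_P(\Phi(P/D))\leq k/4$. Every non-trivial normal subgroup of $P$ inside $D$ contains $\tau$. So if $\tau\notin\Phi(P)$, then $\Phi(P)\cong\Phi(P/D)$, and either $\Phi(P)=1$ or (b) applies. In both cases we are done.

Let $\tau\in\Phi(P)$. Choose $a$ whose class in $P/\langle\tau\rangle$ is central of order $2$, with $a\in D$ if $D\neq\langle\tau\rangle$. If $a^2=\tau$, then $w_P(T)\leq k/2$ by (a). The same bound holds if $a^2=1$ and $[a,b]=\tau$ for some $b$. To see this, consider the span of an orbit of $\langle a,b\rangle$. There the cycles of the central element $b^2$ have a common length $l$, and $b^{2l}$ is the scalar $c$ or $1$. In the first case (a) applies. In the second, the factorization of $X^l-1$ into cyclotomic polynomials, evaluated at $b^2$, gives a stable filtration with free quotients. On each of them either $b^2=1$ and $(ab)^2=c$, or a power of $b^2$ is $-1$, so (a) applies again.

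There remains the case where $a$ is a central involution. Then $a$ fixes no coordinate and $D=\langle\tau\rangle$, so $w_P(\Phi(P))\leq k/4+1$. It suffices to prove that $\tau\in\Phi(P)$ implies $w_P(T)<3k/4$. We have seen this in the other cases. In the present one, both $(a-1)T$ and $T/(a-1)T$ are monomial of rank $k/2$. Fact (b) applies to the first, since $\tau\in\Phi(P)$, and induction on $k$ applies to the second.
\end{proof}

\begin{proposition}\label{width}
Every finite $p$-group $E\subset\GL(V)$ fixing $F$ satisfies $w_E(E^qE')\leq\kappa N$.
\end{proposition}

\begin{proof}
We first recall the argument of \cite[Lemma~2.6]{GLM}. Let $V_\lambda$ be the eigenspaces of $g\in E$. For $0\neq v\in V_\lambda$, the differential of $F$ at $v$ is non-zero and vanishes on all eigenspaces except $V_{\lambda^{1-d}}$. Hence $\dim V_\lambda\leq\dim V_{\lambda^{1-d}}$, and equality follows by iteration. So the character $\chi$ of $V$ satisfies $\chi(g^{1-d})=\chi(g)$.

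We now reduce modulo a prime, following Minkowski. Choose a prime $\ell\equiv1-d$ modulo $pq|E|$. The reduction of $V$ modulo $\ell$ is faithful, semisimple and isomorphic to its Frobenius twist. Thus $E$ embeds in $\GL(N,\FF_\ell)$. If $q>2$, then $v_p(\ell^i-1)=s+v_p(i)$, so $\mu_q\wr S_N$ contains a Sylow $p$-subgroup of this group, and Lemma~\ref{monomial} applies. If $q=2$, then $\ell\equiv3\pmod4$. Comparing orders, a Sylow $2$-subgroup lies in $(\ZZ/2^t\rtimes\ZZ/2)\wr S_{N/2}$, where $\ZZ/2^t$ is the $2$-part of $\FF_{\ell^2}^\times$ and $\ZZ/2$ acts as multiplication by $\ell$ \cite{CF64}. Then Lemma~\ref{semidihedral} gives $w_E(\Phi(E))\leq N/2$.
\end{proof}

\section{Radicals in affine spaces of alternating forms}\label{sec:forms}

The goal of this section is Proposition~\ref{radicals}. Vector spaces are finite-dimensional over $\FF_p$, and $[i]=(p^i-1)/(p-1)$. We use the same letter for a non-zero vector and its projective point.

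A \emph{system of dimension $r$ and codimension $m$} consists of spaces $U\subseteq\tU$ with $\dim U=r$, and a non-empty affine subspace $\cA$ of codimension $m$ in the space of alternating forms on $\tU$. Let $Q\subseteq\Lambda^2\tU$ be the $m$-dimensional space of bivectors on which all members of $\cA$ agree. Let $B\subseteq\PP(U)$ be the set of points lying in the radical of some member of $\cA$. If $u\notin B$, the affine space $\{\omega(u,\cdot)\mid\omega\in\cA\}$ misses $0$. So we can fix $v_u\in\tU$ with $\omega(u,v_u)=1$ for all $\omega\in\cA$. In particular $u\wedge v_u\in Q$.

A linear form $a$ on $\tU$ is \emph{adapted} if $H=U\cap\ker a$ is a hyperplane of $U$ contained in the contraction $\iota_aQ$.

\begin{lemma}\label{reduction}
If $r\geq2$ and $a$ is adapted, there is a system of dimension $r-2$ and codimension at most $m-(r-1)$ whose set $B'$ satisfies $|B'|\leq|B\cap\PP(H)|$.
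\end{lemma}

\begin{proof}
Let $K=\ker a$. The restriction $\cA|_K$ has codimension $\dim(Q\cap\Lambda^2K)=m-\dim\iota_aQ\leq m-(r-1)$.

Suppose that $\omega_0(u_0,\cdot)=a$ for some $\omega_0\in\cA$ and $u_0\in\PP(H)\setminus B$. Take the members of $\cA|_K$ whose radical contains $u_0$, viewed as forms on $K/\langle u_0\rangle\supseteq H/\langle u_0\rangle$. If $\omega|_K$ is one of them, then $\omega(u_0,\cdot)=a$, since otherwise an affine combination of $\omega$ and $\omega_0$ would kill $u_0$. So any $u\in H$ in the radical of $\omega|_K$ is congruent modulo $u_0$ to a vector in the radical of $\omega$, as required.

If there is no such pair $(\omega_0,u_0)$, every point of $\PP(H)$ in the radical of some $\omega|_K$ lies in $B$. We then take $\cA|_K$ together with any hyperplane of $H$.
\end{proof}

We choose $a=a_0\circ f$ at random, where $f\colon\tU\to U$ is a uniform linear retraction and $a_0$ is an independent uniform non-zero linear form on $U$. Then $H$ is a uniform hyperplane. The events $u\in H$ have probability less than $1/p$ and are pairwise negatively correlated. So $Y=|B\cap\PP(H)|$ satisfies
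\begin{equation}\label{eq:moments}
\mathbf E\,Y\leq|B|/p,\qquad\operatorname{Var}Y\leq|B|(p-1)/p^2 .
\end{equation}

\begin{lemma}\label{adapted}
Let $\alpha$ be the probability that $a$ is adapted. If $p$ is odd, $r\geq4$ and $|B|\leq[r]/8$, then $\alpha\geq15/32$. If $p=2$, $r\geq8$ and $|B|\leq[r]/6$, then $\alpha\geq1/8$.
\end{lemma}

\begin{proof}
Put $\delta=1-|B|/[r]$ and $\gamma=1-p^{2-r}$. Let $L$ be a uniform $2$-dimensional subspace of $H$, and let $\beta$ be the probability that $L\subseteq\iota_aQ$. A proper subspace of $H$ contains $L$ with probability at most $p^{-2}$, so $\beta\leq\alpha+(1-\alpha)p^{-2}$.

On the other hand, $L$ is uniform in $U$ and independent of $f$. Given $f$ and $L$, the form $a_0$ is uniform among the non-zero forms on $U/L$. Call $u\in\PP(L)\setminus B$ active if $f(v_u)\notin L$. The number $j$ of active points has mean at least $(p+1)\delta\gamma$. Since $\iota_a(u\wedge v_u)=-a(v_u)u$, we have $L\subseteq\iota_aQ$ as soon as $a(v_u)\neq0$ for two active points.

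Consider the proportion of \emph{all} forms on $U/L$ for which this happens. It is at least $(1-1/p)^2$ if $j=2$, and at least $1-1/p$ if $j\geq3$. Indeed, given three non-zero vectors, either two are proportional, or a form vanishes on at least two of them with probability at most $3p^{-2}-2p^{-3}\leq1/p$. As $j\leq p+1$, the proportion is always at least $(p-1)(j-1)/p^2$. Removing the zero form, we get $\beta\geq(p-1)\big((p+1)\delta\gamma-1\big)/(p^2\gamma)$. The two bounds on $\beta$ give
\[\alpha\geq\delta-\frac{1+(p-1)/\gamma}{p^2-1}.\]
The last fraction is at most $13/32$ in the first case and at most $127/189$ in the second.
\end{proof}

\begin{proposition}\label{radicals}
Let $j\geq1$, with $j\geq3$ if $p=2$. A system of dimension $2k$ and codimension $m<k^2-(j-1)^2$ satisfies $|B|\geq p^{2j-1}+k^2-j^2$.
\end{proposition}

\begin{proof}
The hypothesis forces $k\geq j$, and we use induction on $k$. Let $k=j$, so $m\leq2j-2$. Each point outside $B$ lies on the line defined by a decomposable bivector of $Q$ on which $\cA$ takes the value $1$. There are at most $p^{m-1}$ such bivectors, and none if $m=0$. So $B=\PP(U)$ if $j=1$, and $|B|\geq[2j]-(p+1)p^{2j-3}\geq p^{2j-1}$ if $j\geq2$.

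Let $k>j$ and $y=p^{2j-1}+(k-1)^2-j^2$, and suppose that $|B|\leq y+2k-2$. By Lemma~\ref{reduction} and induction, $Y\geq y$ whenever $a$ is adapted. Since $p^{2j-1}-j^2$ increases with $j$, we have $|B|\leq p^{2k-3}+2k-2$, so Lemma~\ref{adapted} applies. We contradict it using \eqref{eq:moments} and Cantelli's inequality
\[\mathbf P(Y\geq y)\leq\frac{\operatorname{Var}Y}{\operatorname{Var}Y+(y-\mathbf E\,Y)^2}\qquad(y>\mathbf E\,Y).\]
If $p$ is odd, then $y\geq(k-1)^2+2\geq3(k-1)$, so $|B|\leq5y/3$. This gives $\alpha\leq30/(30+16y)\leq5/13<15/32$. If $p=2$, then $y\geq(k-1)^2+23\geq8(k-1)$, so $|B|\leq5y/4$. This gives $\alpha\leq20/(20+9y)<1/8$.
\end{proof}

We deduce a bound on ranks by the reduction of Meshulam used in \cite{dSP23}.

\begin{corollary}\label{rank}
If all members of $\cA$ have rank at least $2k$, then $m\geq k^2-\eps$.
\end{corollary}

\begin{proof}
Let $R$ be the radical of a member of least rank. The members whose radical contains $R$ give an affine space of non-degenerate forms on $\tU/R$, of codimension at most $m$. Apply Proposition~\ref{radicals} to any subspace of dimension $2k$, with $j=1$ or $j=3$.
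\end{proof}

The last lemma of this section will bound $|B|$ from above. Its proof uses the residual code argument behind the Griesmer bound \cite{Gri60}.

\begin{lemma}\label{excess}
Suppose given, for each $u\in B$, a non-zero $\beta_u\in Q\cap(u\wedge\tU)$. Let $e$ and $h\geq1$ be integers such that
\[\rk\{u\otimes\beta_u\}_{u\in B}-\rk\{\beta_u\}_{u\in B}\leq e<(h+1)(h+2)/2 .\]
Then $|B|\leq m+ep[h]/h$.
\end{lemma}

\begin{proof}
Regard linear forms on $Q$ as functions on $B$ through $u\mapsto\beta_u$. Let $C_1$ be a non-empty support of least size of such a function $f_1$. Repeat on $B\setminus C_1$, and so on, to get a partition $C_1,\dots,C_c$ of $B$. By minimality each step lowers the rank of the $\beta_u$ by exactly one, so $c=\rk\{\beta_u\}\leq m$. Applying the maps $\mathrm{id}\otimes f_i$ successively gives $\rk\{u\otimes\beta_u\}\geq\sum\dim\langle C_i\rangle$. Define $e_i\geq0$ by $[e_i]<|C_i|\leq[e_i+1]$. Then $\sum e_i\leq e$.

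Some function $f_{i+1}-\lambda f_i$ vanishes on at least $|C_i|/p$ points of $C_i$. By minimality $|C_{i+1}|\geq|C_i|/p$, so $e_{i+1}\geq e_i-1$. The $\beta_u$ with $u\in C_c$ are proportional, so $C_c$ lies on a line and $e_c\leq1$. Hence the $e_i$ take every positive value up to their maximum, which is therefore at most $h$. Finally $|B|-c\leq\sum p[e_i]\leq ep[h]/h$.
\end{proof}

\section{Liftability and subgroups with few generators}\label{sec:main}

We now bound the number of generators of a minimal obstruction in terms of its width, and deduce the main theorem. In this section $A(H)$ stands either for $H^qH'$ throughout or for $H'$ throughout.

\begin{proposition}\label{generators}
Let $E$ be a finite $p$-group with an element $z\in A(E)$, $z\neq1$, such that $z\notin A(M)$ for all maximal subgroups $M$. Let $r$ be the minimal number of generators of $E$ and let $w=w_E(A(E))$.
\begin{enumerate}[$(i)$]
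\item If $r\geq2k$, then $w\geq k^2-\eps$.
\item If $p$ is odd and $r=2k+1\geq3$, then $w\geq(k+1)^2-C\log(k+1)$, where $C$ depends only on $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A=A(E)$, $\bar A=A/A^p[A,E]$, $m=\dim\bar A$, $W=E/\Phi(E)$ and $U=W^*$. We write characters additively. For $0\neq u\in U$, let $M$ be the kernel of $u$ in $E$ and choose $t\in E$ with $u(t)=1$. The group $M$ acts trivially on the abelian group $A/A(M)$. This group is generated by $[M,t]$, together with $t^q$ when $A=E^qE'$. As $t^p\in M$, we find that
\begin{equation}\label{eq:norm}
1+t+\dots+t^{p-1}\ \text{ annihilates }\ A/A(M).
\end{equation}

Suppose first that $q=2$ and $A=E^2E'$. The map $\varphi\mapsto(x\mapsto\varphi(x^2))$ embeds $\bar A^*$ in the space $S^2U$ of quadratic forms on $W$. The symmetric bilinear forms $\omega\in(S^2U)^*$ that agree on $\bar A^*$ with evaluation at $z$ make up an affine space of codimension $m$. The group $A/A(M)$ is elementary, so $E$ acts trivially on it by \eqref{eq:norm}. Hence some $\varphi\in\bar A^*$ vanishes on $A(M)$ and not at $z$. Then $\varphi=uv$ for some $v$, and $\omega(u,v)=1$. Thus all these $\omega$ are non-degenerate. Fix one of them, $\omega_0$, and let $l$ be the linear form $u\mapsto\omega_0(u,u)$. The alternating forms among the $\omega+l\otimes l$ make up a non-empty affine space of codimension at most $m$, and have rank at least $r-1$. Since their rank is even, $(i)$ follows from Corollary~\ref{rank}.

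In all other cases, commutators and $q$-th powers induce a linear surjection
\[\Lambda^2(W\oplus\FF_p)=\Lambda^2W\oplus W\longrightarrow\bar A,\]
taken to be zero on $W$ when $A=E'$. Here we use that $p$ divides $\binom q2$ for $q>2$. Let $\cA$ be the fibre over the class of $z$, and let $\tU=(W\oplus\FF_p)^*\supseteq U$. This is a system of dimension $r$ and codimension $m$ with $Q=\bar A^*$. The elements of $Q$ vanishing on $A(M)$ are those of the form $u\wedge v$.

Let $u\in B$, and take a character of $A/A(M)$ that is non-zero at $z$. If it were fixed by $t$, it would have order $p$ by \eqref{eq:norm}. It would then be an element $u\wedge v\in Q$ on which $\cA$ does not vanish, contradicting $u\in B$. Applying a power of $t-1$ to it, we obtain a character $\psi_u$ of $A/A(M)$ such that $\beta_u=(t-1)\psi_u$ is non-zero and fixed by $t$. By \eqref{eq:norm},
\[\beta_u\in Q\cap(u\wedge\tU),\qquad p\psi_u\in\langle\beta_u\rangle,\qquad(g-1)\psi_u=u(g)\beta_u\quad(g\in E).\]
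Let $D$ be the group generated by $Q$ and the $\psi_u$, and let $D_0$ be the span of the $\beta_u$. Then $D/D_0$ is elementary with trivial action, so its rank is at most $w$ by duality. The map $\psi\mapsto(g\mapsto(g-1)\psi)$ kills $Q$ and sends $\psi_u$ to $u\otimes\beta_u$. Therefore
\[\rk\{u\otimes\beta_u\}-\rk\{\beta_u\}\leq e:=w-m,\]
and Lemma~\ref{excess} applies.

To prove $(i)$, suppose that $w<k^2-\eps$. Let $j=\lceil\sqrt{k^2-m}\rceil$, which is at least $3$ if $p=2$, and let $c=j^2-(k^2-m)\geq0$. Then $e+c\leq e_0:=j^2-1-\eps$. Proposition~\ref{radicals}, applied to a subspace of $U$ of dimension $2k$, gives $|B|\geq p^{2j-1}+m-c$. If $j=1$, then $e=c=0$, and this contradicts Lemma~\ref{excess}. Otherwise let $h\geq1$ be the largest integer with $h(h+1)\leq2e_0$. Lemma~\ref{excess} gives $p^{2j-1}\leq c+ep[h]/h$, and so
\[p^{2j-2}\leq\frac{e_0[h]}{h}<\frac{(h+3)p^h}{2(p-1)}.\]
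For $j=2$ the first inequality reads $p^2\leq3(p+1)/2$, which fails as $p$ is odd. For $j\geq3$ put $i=2j-2-h$, so that $2(p-1)p^i<h+3$. From $h(h+1)<2j^2$ we get $2h\leq3j-2$, hence $i\geq j/2-1$ and $h+3\leq3i+5$. This forces $p=2$, $i\leq2$ and $j\leq6$. But for $p=2$ and $j=3,4,5,6$ the pairs $(h,i)$ are $(2,2)$, $(4,2)$, $(5,3)$, $(7,3)$, and none satisfies $2^{i+1}<h+3$. This proves $(i)$.

To prove $(ii)$, we may assume that $k$ is large and $w\leq k^2+2k$. Lemma~\ref{excess} gives
\begin{equation}\label{eq:logB}
\log_p(1+|B|)\leq\sqrt{2e}+O(\log k).
\end{equation}
If $e>2k$, then $k^2-m\geq e-2k>0$, and Proposition~\ref{radicals} gives $\log_p|B|\geq2\sqrt{e-2k}-1$. Comparing with \eqref{eq:logB}, we get $e=O(k)$ in all cases. Let $i\geq0$ be least with $(3/4)^i|B|<1$. Then $i=O(\sqrt e+\log k)=O(\sqrt k)$, and $|B|\leq[r-2i]/8$ for large $k$. By Lemma~\ref{adapted} and \eqref{eq:moments}, some adapted form has $Y\leq32|B|/45\leq3|B|/4$. Applying Lemma~\ref{reduction} $i$ times in this way, we reach a system of dimension $2(k-i)+1$ whose set $B$ is empty. Its members have rank at least $2(k-i+1)$, so Corollary~\ref{rank} yields
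\[m\geq(k-i+1)^2+\sum_{l=0}^{i-1}2(k-l)=(k+1)^2-i.\]
Hence $w=m+e\geq(k+1)^2+e-O(\sqrt e+\log k)\geq(k+1)^2-O(\log k)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $X$ be a smooth hypersurface of dimension $n\geq1$ and degree $d\geq3$, with $(n,d)\neq(1,3),(2,4)$. A subgroup $G\subseteq\Aut(X)$ is $F$-liftable if and only if, for every prime $p$ dividing $\gcd(d,n+2)$, every $p$-subgroup of $G$ generated by at most
\[r_p=2\left\lfloor\sqrt{\kappa(n+2)+\eps}\right\rfloor+1\]
elements is $F$-liftable. The same holds with ``liftable'' in place of ``$F$-liftable''.
\end{theorem}

\begin{proof}
Both properties pass to subgroups. Suppose that $G$ fails one of them, and let $A$ be the corresponding operation. By Theorem~\ref{sylow} and Lemma~\ref{criterion}, for some $p$ dividing $\gcd(d,N)$ there is a $p$-group $E\subset\pi^{-1}(G)$ fixing $F$ with $z\in A(E)$. Choose $E$ minimal. By Lemma~\ref{criterion}, $\pi(E)$ fails the same property. If $r$ is the minimal number of generators of $E$, Propositions~\ref{generators} and~\ref{width} give $\lfloor r/2\rfloor^2-\eps\leq\kappa N$, that is, $r\leq r_p$.
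\end{proof}

\section{Optimality of the bound}\label{sec:sharp}

We construct subgroups of $\mu_q\wr S_N$, which fix the Fermat form of degree $d$, whose failure to lift is seen only by subgroups with many generators.\footnote{In particular the automorphism group of the Fermat hypersurface is not liftable when $\gcd(d,N)>1$, contrary to Example~1.11 in the April 2020 version of \cite{GLM}.}

For a vector space $\Omega$ over $\FF_p$, let $\Gamma(\Omega)=\mu_q^\Omega\rtimes\Omega$, a group of monomial matrices of size $|\Omega|$. A non-zero linear form $x$ on $\Omega$ gives a homomorphism $\theta_x\colon\Gamma(\Omega)\to\Gamma(\FF_p)$, which multiplies the entries along the fibres of $x$. In $\Gamma(\FF_p)$, let $D=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$ and let $S$ be the translation with $[S,D]=\zeta$.

Let $W$ have basis $e_1,f_1,\dots,e_k,f_k$ over $\FF_p$, with dual basis $x_1,y_1,\dots,x_k,y_k$, and put $\omega_0=\sum e_i\wedge f_i$. We use two kinds of blocks, each carrying pairs $(x,v)$ of elements of $W^*$.
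\begin{itemize}
\item A \emph{small block} is a line $R=\langle x\rangle$ with one pair $(x,v)$ such that $\omega_0(x,v)=1$.
\item A \emph{large block}, allowed only if $s\geq2$, is an $s$-dimensional subspace $R\subseteq\langle x_i\mid i>j\rangle$ for some $j$. It has one pair $(x,v)$ for each point $x$ of $\PP(R)$, where $v\in\langle x_i,y_i\mid i\leq j\rangle$.
\end{itemize}
Their sizes $|R|$ are $p$ and $q$. The \emph{standard blocks} are the $k^2$ small blocks $(x_i,y_i)$, $(x_i,y_i+x_j)$ and $(x_i,y_i+y_j)$ with $j<i$.

\begin{lemma}\label{blocks}
Consider a list of blocks of total size at most $N$ that includes all the $(x_i,y_i)$. If $q>2$, assume that the span of the bivectors $x\wedge v$ contains $x_i\wedge x_j$ and $x_i\wedge y_j$ for all $j\leq i$. If $q=2$, take the standard blocks and the blocks $(x_i,y_i+x_i)$. Then there is a $p$-group $E\subset\mu_q\wr S_N$ containing $\mu_q$, with $z\in E'$, and a homomorphism $E/\mu_q\to W$ such that every subgroup $H\subseteq E$ with $z\in H^qH'$ maps onto $W$.
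\end{lemma}

\begin{proof}
Repeating a small block, we may assume that the total size is $N$. Let $E\subseteq\prod\Gamma(R^*)$ consist of the block diagonal matrices $g$ for which there is $w\in W$ with
\[\theta_x(g)\in\mu_q\,S^{x(w)}D^{v(w)}\quad\text{for all pairs }(x,v),\]
where $\theta_x$ is applied to the block of the pair. The vector $w$ is unique, and $g\mapsto w$ is a homomorphism that kills the scalars $\mu_q$.

This homomorphism is onto. Indeed, choose $\xi\in\mu_q$ with $\xi^{q/p}=\zeta$. On a large block, let $D_x$ be diagonal with entry $\xi^i$ where $x=i$, for $0\leq i<p$. Then $\theta_x(D_x)=D$, and $\theta_{x'}(D_x)$ is scalar for $x'$ independent of $x$. So on this block $w$ lifts to a translation times $\prod D_x^{v(w)}$.

These lifts of $e_i$ and $f_i$ commute on each large block: both are diagonal if $i\leq j$, and $f_i$ lifts to the identity if $i>j$. So the product of the $k$ commutators is $\zeta$ on the small blocks and $1$ on the large ones. For a large block, $D_x^{q/p}$ extended by the identity lies in $E$. Its commutator with a suitable element of $E$ is $\zeta$ on that block and $1$ elsewhere. Hence $z\in E'$.

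Let $z\in H^qH'$ and let $W_1$ be the image of $H$. For every pair we have $\theta_x(z)=\zeta^{\omega_0(x,v)}$. If $q>2$, the group $\mu_q\langle S,D\rangle$ has exponent $q$. So an expression of $z$ by powers and commutators gives $\omega\in\Lambda^2W_1$ with $\omega(x,v)=\omega_0(x,v)$ for all pairs. If $q=2$, then $z$ is a product of squares. This gives a symmetric tensor $\omega=\sum w_l\otimes w_l$, with $w_l\in W_1$, such that $\omega(x,v)=1$ for all pairs. In both cases the matrix $(\omega(x_i,x_j))$ is zero and $(\omega(x_i,y_j))$ is unitriangular. So $\omega$ is non-degenerate and $W_1=W$.
\end{proof}

By Lemma~\ref{criterion}, the group $\pi(E)$ is not liftable, while its subgroups with fewer than $2k$ generators are $F$-liftable. One more generator can be forced as follows.

\begin{example}\label{odd}
Let $q=p$ be odd and $N=p(k^2+2k)$. Add to $W$ a new coordinate $u$. Take the standard blocks, the blocks $(x_i+u,y_i)$ for $i\geq1$, and the blocks $(x_i,y_i+u)$ for $i\geq2$. Add a last block of size $p$, on which $g$ is required to equal $S^{u(w)}\operatorname{diag}(\zeta^{f(i)})$ for a polynomial $f$ of degree at most $2$ with quadratic coefficient $x_1(w)$. As before $z\in E'$, since the lifts of the $e_i$ and $f_i$ are diagonal on the last block and $[S,D]=\zeta$.

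Modulo scalars, the matrices of the last block form the Heisenberg group of exponent $p$, with commutator map a non-zero multiple of $u\wedge x_1$. So if $z\in H^pH'$, we obtain $\omega\in\Lambda^2W_1$ of rank $2k$ with $\omega(u,\cdot)=0$. Hence $W_1\supseteq\ker u$. If equality held, $H$ would be diagonal of exponent $p$ on the last block, contradicting $z\in H^pH'$. Thus every subgroup of $\pi(E)$ with at most $2k$ generators is $F$-liftable.
\end{example}

\begin{theorem}\label{sharp}
Let $p$ divide $\gcd(d,N)$, and let $\rho_p(n,d)$ be the least integer that can replace $r_p$ in either of the two statements of Theorem~\ref{main}.
\begin{enumerate}[$(i)$]
\item We have $2\lfloor\sqrt{\kappa N}\rfloor-8q\leq\rho_p(n,d)\leq2\lfloor\sqrt{\kappa N+\eps}\rfloor+1$.
\item Let $q=p$ be odd and $k=\lfloor\sqrt{N/p}\rfloor$. Then $\rho_p(n,d)\in\{2k,2k+1\}$. The value is $2k$ if $N/p<(k+1)^2-C\log(k+1)$, where $C$ depends only on $p$. It is $2k+1$ if $N/p=(k+1)^2-1$.
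\end{enumerate}
\end{theorem}

\begin{proof}
In $(ii)$, the lower bounds come from Lemma~\ref{blocks} with the standard blocks and from Example~\ref{odd}. The upper bounds come from the proof of Theorem~\ref{main}, using both parts of Proposition~\ref{generators}. This also proves $(i)$ when $q=p$ is odd. For $q=2$ the list in Lemma~\ref{blocks} has size $2k(k+1)$, so we may take $k=\lfloor\sqrt{N/2}\rfloor-1$.

Let $s\geq2$ and $k=\lfloor\sqrt{\kappa N}\rfloor-4q$, which we may assume positive. Cut $\{1,\dots,k-s\}$ into consecutive intervals of length $[s]$, discarding the remainder. For an interval $J$ with last element $j$, identify $R_J=\langle x_i\mid i>j\rangle$ with a field $\FF_p(\gamma)$ of degree $k-j$. Fix an $s$-dimensional subspace $R\subseteq R_J$ with points $(a_i)_{i\in J}$. For each $0\leq l<k-j$ take two large blocks on $\gamma^lR$, with pairs $(\gamma^la_i,x_i)_{i\in J}$ and $(\gamma^la_i,y_i)_{i\in J}$. Their bivectors form a basis of $R_J\wedge\langle x_i,y_i\mid i\in J\rangle$. So the large blocks carry at most $k^2$ pairs in all, and have total size at most $qk^2/[s]=k^2/\kappa$.

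The bivectors $x_i\wedge x_j$ and $x_i\wedge y_j$ still missing have $0\leq i-j<[s]+s$. They are supplied by at most $4qk$ standard blocks. As $p\kappa<2$, the total size is at most $(k^2+8qk)/\kappa\leq N$, and Lemma~\ref{blocks} gives $\rho_p(n,d)\geq2k$.
\end{proof}

\begin{example}
For cubics only $p=3$ occurs. Three generators suffice in dimension $n\leq9$, and three are needed for $n=7$. Five suffice for $n\leq24$; at least four are needed for $n=10$, and five for $n=22$. For quartics of even dimension $\kappa=3/4$, so $\rho_2(n,4)=\sqrt{3n}+O(1)$.
\end{example}

We turn to the order of the test subgroups, which is the measure used in \cite{XZ26b}.

\begin{corollary}\label{orders}
Fix $q>2$. Let $p^a$ be the least bound such that liftability (resp.\ $F$-liftability) of $p$-subgroups of $\Aut(X)$ can be tested on their subgroups of order at most $p^a$, for all $X$ of dimension $n$ and degree $d$. Then
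\[a=\Big(s+\frac1{p-1}\Big)N+O(\log^4N).\]
\end{corollary}

\begin{proof}
The upper bound holds because every $p$-group fixing $F$ embeds in $\mu_q\wr S_N$, by the proof of Proposition~\ref{width}.

For $\nu\leq N$, a Sylow $p$-subgroup $P$ of $\mu_q\wr S_\nu$ is a product of $O(\log N)$ iterated wreath products, each with $O(\log N)$ generators. So we can choose $k=O(\log^2N)$ such that, for $\nu=N-pk^2$, the group $P$ has generators $g_1,\dots,g_{k-1}$. Put $h_i=1$ for $i<k$. Since $p\mid\nu$, there are $g_k,h_k\in P$ with $[g_k,h_k]=\zeta\Id$. Let $\tilde e_i,\tilde f_i$ be lifts of $e_i,f_i$ on the standard blocks, and let $G\subset\PGL(V)$ be generated by the classes of the $(\tilde e_i,g_i)$ and $(\tilde f_i,h_i)$. The product of the $k$ commutators is $z$, so $G$ is not liftable. As $G$ has $2k$ generators and maps onto $W$, we have $G/\Phi(G)=W$. Restricting to the standard blocks, Lemma~\ref{blocks} shows that all proper subgroups of $G$ are $F$-liftable. Finally $\log_p|G|\geq s(\nu-1)+v_p(\nu!)$.
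\end{proof}

Our lower bounds concern subgroups of $\Aut(X)$. By Lemma~\ref{criterion} and our last proposition, in large degree they also hold for full automorphism groups.

\begin{proposition}
Let $E\subset\mu_q\wr S_N$ be a $p$-group containing $\mu_q$. For every sufficiently large $d$ with $p$-part $q$, there is a smooth hypersurface $X$ of degree $d$ whose equation is fixed by $E$ and such that $\Aut(X)=\pi(E)$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the diagonal subgroup of $\mu_dE$ and let $\Lambda\subset\ZZ^N$ be the lattice of exponents of $\Delta$-invariant Laurent monomials. Its sublattice of vectors with sum zero does not depend on $d$. Fix a basis $\beta_1,\dots,\beta_{N-1}$ of this sublattice and put $\beta_0=0$. For large $d$ there is $\alpha\in q\ZZ^N$ of sum $d$ such that each $\alpha+\beta_i$ has positive, strictly increasing entries. These vectors generate $\Lambda$. Let $f=\sum_i\sum_{g\in\mu_dE/\Delta}g\cdot x^{\alpha+\beta_i}$. If $\gamma\in\mu_d\wr S_N$ fixes $f$, it sends $x^\alpha$ to a multiple of some $g\cdot x^\alpha$. Then $g^{-1}\gamma$ is diagonal and fixes all the $x^{\alpha+\beta_i}$, so it lies in $\Delta$. Thus $f$ has stabilizer $\mu_dE$ in $\mu_d\wr S_N$.

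The Fermat form $F_0$ has stabilizer $\mu_d\wr S_N$, and its $\GL(V)$-orbit is closed in the affine variety of smooth forms. The monomials with all exponents at most $d-2$ span a stable complement to the tangent space of the orbit, and $f$ lies in it. By Luna's slice theorem \cite{Lun73}, forms near $F_0$ in this slice have their stabilizers inside that of $F_0$. So $F_0+tf$ has stabilizer $\mu_dE$ for small $t\neq0$.
\end{proof}

\end{document}
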